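# Strong time-periodic solutions of a multilayered fluid–structure system without structural damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Mîndrilă and Roy constructed small strong time-periodic solutions for a three-dimensional Navier–Stokes fluid coupled, across a moving interface, to a damped plate and a viscoelastic solid. We remove both damping assumptions. For all periods outside a set of Hausdorff dimension at most $4/5$, small forces with finitely many time derivatives produce a locally unique strong periodic solution, even when the fluid viscosity is the only dissipation. The estimates are uniform in the damping parameters, and the damped solutions converge to the undamped one. Counterexamples show that, for a purely elastic solid, both a restriction on the period and extra regularity of the forcing are needed.

## 1. The problem and the results

### 1.1 The system

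We use the geometry of [BMR]. The reference fluid domain $\Omega$ and the solid domain $\Omega_s$ are disjoint bounded domains in $\mathbb R^3$, of class $C^3$ and $C^2$ respectively. Their boundaries share the flat part $\Gamma=\omega\times\{0\}$, where $\omega\subset\mathbb R^2$ is a bounded $C^4$ domain. On $\Gamma$, the outer normal of $\Omega$ is $e_3$. Functions on $\omega$ are extended by zero to $\partial\Omega$ and $\partial\Omega_s$.

For $\mu>0$ and $\mu+\lambda>0$, put
$$\Sigma(d)=\mu(\nabla d+\nabla d^\top)+\lambda(\operatorname{div}d)I,\qquad Ld=\operatorname{div}\Sigma(d),\qquad \mathcal Nd=\Sigma(d)_{33}|_\Gamma .$$
Let $E\eta$ be the harmonic function in $\Omega$ with boundary values $\eta$. Set
$$\Phi_\eta=\mathrm{id}+(E\eta)e_3,\qquad \Omega_\eta=\Phi_\eta(\Omega),\qquad N=(-\nabla\eta,1).$$
For small $\eta$, the domain $\Omega_\eta$ is bounded by $\partial\Omega\setminus\Gamma$ and the graph of $\eta$.

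With $\sigma_f=\nabla v+\nabla v^\top-\mathsf pI$ and time in $\mathbb T=\mathbb R/T\mathbb Z$, the system is
$$
\begin{aligned}
\partial_tv+(v\cdot\nabla)v-\operatorname{div}\sigma_f&=f\circ\Phi_\eta^{-1},\quad \operatorname{div}v=0&&\text{in }\Omega_{\eta(t)},\\
\partial_t^2\eta+\Delta^2\eta-\gamma\Delta\partial_t\eta&=-e_3\cdot(\sigma_f\circ\Phi_\eta)N+\mathcal N(d+\delta\partial_td)+g&&\text{in }\omega,\\
\partial_t^2d-L(d+\delta\partial_td)&=h&&\text{in }\Omega_s,\\
v\circ\Phi_\eta&=\partial_t\eta\,e_3&&\text{on }\partial\Omega,\\
d&=\eta e_3&&\text{on }\partial\Omega_s,
\end{aligned}\tag{1}
$$
together with $\eta=\partial_n\eta=0$ on $\partial\omega$ and $\int_\omega\eta=0$. The damping parameters $\gamma,\delta$ range over an arbitrary fixed interval $[0,\bar\delta]$.

As in [BMR], $f$ is prescribed in reference coordinates. That paper uses a cut-off extension in place of $E$. Section 7 treats its convention, and also Eulerian forces.

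A *strong solution* satisfies (1) almost everywhere, each $\Phi_{\eta(t)}$ is a diffeomorphism, and
$$v\circ\Phi_\eta\in H^1_tL^2\cap L^2_tH^2,\qquad \mathsf p\circ\Phi_\eta\in L^2_tH^1,\qquad \eta\in H^2_tL^2\cap L^2_tH^4,$$
$$d\in H^2_tL^2\cap H^1_tH^1,\qquad d+\delta\partial_td\in L^2_tH^2.$$
This is the regularity class of [BMR] for $p=q=2$.

### 1.2 Previous results

The best result I know for (1) is the main theorem of [BMR]. It assumes **$\gamma=1$ and $\delta>0$**. It gives a locally unique strong periodic solution for forces that are small in $L^p_tL^q$, where $\frac1p+\frac3{2q}<\frac32$. The proof uses parabolic maximal regularity and gives no control as $\delta\to0$. The authors remark that $\delta>0$ seems essential even for the periodic weak solutions of [MR].

The multilayered model goes back to [MC]. For a single thin structure, strong periodic solutions are known with damping [Ca, CK], and weak ones without damping [MS]. Periodic solutions and resonance in linear, partially dissipative systems are studied in [GMZZ, MMSW].

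I know of no earlier or later result giving strong periodic solutions of (1) with $\delta=0$ or with $\gamma=0$. This comparison rests on [BMR] and on my recollection of the literature.

### 1.3 New results

Write $w=\sum_kw_ke^{i\tau_kt}$ with $\tau_k=2\pi k/T$, and let $\langle k\rangle=1+|k|$. For a Banach space $Z$, put
$$\|w\|_{s,Z}^2=\sum_{k\in\mathbb Z}\langle k\rangle^{2s}\|w_k\|_Z^2 .$$
If $Z$ is a Hilbert space, this is the norm of $H^s(\mathbb T;Z)$. Let
$$W=\Big\{\xi\in H^4(\omega)\cap H^2_0(\omega):\int_\omega\xi=0\Big\}.$$

Put $u=v\circ\Phi_\eta$, and let $\pi$ be $\mathsf p\circ\Phi_\eta$ minus its mean over $\Omega$. For an integer $m\ge7$, let $X^m$ be the space of real triples $U=(u,\pi,\eta)$ with
$$\int_\Omega\pi=0,\qquad \eta(t)\in W,\qquad u|_{\partial\Omega}=\partial_t\eta\,e_3,$$
for which
$$\|U\|_{X^m}=\|u\|_{m,H^1}+\|(\nabla u,\pi)\|_{m-1,L^3}+\|(\nabla u,\pi)\|_{m-6,H^1}+\|\eta\|_{m-6,H^4}$$
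is finite. For $\mathbf f=(f,g,h)$, set
$$|\mathbf f|_m=\|f\|_{m,L^2}+\|g\|_{m,L^2}+\|h\|_{m+5,L^2}.$$
Let $0<\alpha_1\le\alpha_2\le\dots$ be the Dirichlet eigenvalues of $-L$ on $\Omega_s$. The exceptional set of periods is
$$\mathcal Z=\Big\{T>0:\ \inf_{j,k\ge1}k^3|\alpha_j-\tau_k^2|=0\Big\}.$$

**Theorem 1 (existence without damping).** The set $\mathcal Z$ has Hausdorff dimension at most $4/5$, and hence measure zero.

Let $T\notin\mathcal Z$ and $m\ge8$. There are $\varepsilon,\rho_*,C>0$, **independent of $\gamma,\delta\in[0,\bar\delta]$**, such that for $|\mathbf f|_m\le\varepsilon$ the system (1) has a strong $T$-periodic solution with
$$\|U\|_{X^m}+\|d\|_{m-6,H^2}\le C|\mathbf f|_m .$$
It is the only strong solution with $\|U\|_{X^8}\le\rho_*$. Solutions for two such forces satisfy
$$\|U-U'\|_{X^7}+\|d-d'\|_{1,H^2}\le C|\mathbf f-\mathbf f'|_7.$$

The same conclusions hold for **every** $T>0$, uniformly in $\gamma\in[0,\bar\delta]$, if $\delta>0$ is fixed or if the thick layer is omitted from (1).

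In particular, the theorem covers the purely elastic case $\gamma=\delta=0$.

**Theorem 2 (vanishing damping).** Let $T\notin\mathcal Z$, and fix $\mathbf f$ as in Theorem 1. Then
$$\|U^{\gamma,\delta}-U^{0,0}\|_{X^7}+\|d^{\gamma,\delta}-d^{0,0}\|_{1,H^2}\longrightarrow0\qquad\text{as }(\gamma,\delta)\to0.$$
If $m\ge19$, this quantity is $O(\gamma+\delta)$.

**Theorem 3 (obstructions).** Let $\delta=0$. In each case below there is a force $h$ such that (1) with forces $(f,g,sh)$ has no strong $T$-periodic solution, for any $s\neq0$ and any $f,g,\gamma$.

* **(a)** $\Omega_s$ is rotationally symmetric about the $x_3$-axis, and $T$ belongs to a certain dense $G_\delta$ subset of $(0,\infty)$. Here $h\in C^\infty(\mathbb T;L^2)$.
* **(b)** The geometry and the period are arbitrary. Here $h\in C(\mathbb T\times\overline{\Omega_s})$.

Thus the statement of [BMR] becomes false if one simply sets $\delta=0$. Both kinds of additional hypothesis in Theorem 1 are needed. I do not claim that the number of time derivatives is optimal. For fixed positive damping and forces that are rough in time, [BMR] remains the applicable result.

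### 1.4 Method

Eliminating the solid produces an operator on the plate that loses seven time derivatives, partly because of small divisors. However, this operator commutes with time derivatives and does nonnegative work over a period. It therefore drops out of the highest-order energy estimate. Its loss affects only the lower-order norms, in which we recover spatial regularity. To preserve this structure, we keep the moving geometry in the linear operator.

Several ingredients are classical:

* time-differentiated energy estimates combined with elliptic regularity, as in Coutand–Shkoller [CS];
* a smoothing extension of the interface, as in Beale's work on free surfaces;
* Kato's scheme of boundedness in a high norm and contraction in a low norm;
* the Borel–Cantelli argument for small divisors.

## 2. Preliminaries

Constants in $\lesssim$ may depend on the geometry, on $\mu,\lambda,T,m,\bar\delta$, and on the constant $\kappa$ in (7) below. They do not otherwise depend on $\gamma$ or $\delta$. An unlabelled norm is the spatial $L^2$ norm. The operator $P$ subtracts the mean over $\omega$. We use $(\nabla u)_{ij}=\partial_ju_i$ and take divergences of matrices row by row.

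### 2.1 Elliptic facts

We use the following standard results for $1<r<\infty$ and $i=1,2$.

**Stokes** (Cattabriga; see [Te, Ch. I, §2]). If $\int_\Omega\theta=\int_{\partial\Omega}\beta\cdot n$, the problem
$$-\Delta u+\nabla\pi=F,\qquad \operatorname{div}u=\theta,\qquad u|_{\partial\Omega}=\beta,\qquad \int_\Omega\pi=0$$
is uniquely solvable, and
$$\|u\|_{W^{i,r}}+\|\pi\|_{W^{i-1,r}}\lesssim\|F\|_{W^{i-2,r}}+\|\theta\|_{W^{i-1,r}}+\|\beta\|_{W^{i-1/r,r}(\partial\Omega)}.\tag{2}$$

**Dirichlet problems** (see [ADN]). The extension $E:W^{i-1/r,r}(\partial\Omega)\to W^{i,r}(\Omega)$ is bounded. The map $d\mapsto(Ld,d|_{\partial\Omega_s})$ is an isomorphism from $W^{2,r}$ onto $L^r\times W^{2-1/r,r}$. The map $\Delta^2:W^{4,r}\cap W_0^{2,r}(\omega)\to L^r(\omega)$ is an isomorphism.

It follows that $P\Delta^2:W\to PL^2(\omega)$ is an isomorphism. Indeed, Lax–Milgram on the mean-zero part of $H^2_0$ gives a unique $\xi$ with $\Delta^2\xi=G+\text{const}$, and then $\xi\in H^4$.

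For $\xi\in W$, extension by zero preserves the $W^{1,r}$ and $W^{2,r}$ norms. The two-dimensional Sobolev embeddings therefore give
$$
\begin{aligned}
\|\xi\|_{W^{2/3,3}(\partial\Omega)}&\lesssim\|\xi\|_{H^1(\omega)},&
\|\xi\|_{W^{5/6,6}(\partial\Omega)}&\lesssim\|\xi\|_{W^{1,4}(\omega)}\lesssim\|\xi\|_{H^{3/2}(\omega)},\\
\|\xi\|_{H^{3/2}(\partial\Omega)}&\lesssim\|\xi\|_{H^2(\omega)},&
\|\xi\|_{W^{2,r}(\partial\Omega)}&\lesssim\|\xi\|_{H^4(\omega)}.
\end{aligned}\tag{3}
$$
The same bounds hold on $\partial\Omega_s$. We also use, for $\ell\ge0$ and $\epsilon>0$,
$$\ell\|\xi\|_{H^2}\le\epsilon\|\xi\|_{H^4}+C_\epsilon\ell^2\|\xi\|.\tag{4}$$

### 2.2 Change of variables

Let $\eta$ be small in $H^2(\mathbb T;W)$. Then $E\eta$ is small in $C^1(\mathbb T;W^{2,6})$, so it has an extension to $\mathbb R^3$ with small $C^1$ norm. Hence $\Phi_\eta$ is the restriction of a $C^1$ diffeomorphism of $\mathbb R^3$. In particular, the plate does not touch the rigid boundary. Composition with $\Phi_\eta$ or its inverse preserves $H^1$ and $H^2$.

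Put
$$J=1+\partial_3E\eta,\qquad B=J(\nabla\Phi_\eta)^{-1}=JI-e_3\otimes\nabla E\eta,\qquad A=J^{-1}BB^\top .$$
Direct calculation gives $\sum_j\partial_jB_{ji}=0$, $Be_3=e_3$, and $B^\top e_3=N$ on $\Gamma$. Define
$$K=\nabla u\,A-\pi B^\top,\qquad \mathbf w=Bu-(\partial_tE\eta)e_3.$$
By the chain rule, the fluid equations become
$$J\partial_tu-\operatorname{div}K=Jf-\nabla u\,\mathbf w,\qquad \operatorname{div}(Bu)=B^\top:\nabla u=0.\tag{5}$$

On the graph of $\eta$ we have $v_1=v_2=0$. Tangential differentiation gives $\partial_iv_i=-\partial_i\eta\,\partial_3v_i$ there, for $i=1,2$. Hence
$$e_3\cdot(\nabla v)^\top N=N\cdot\partial_3v=\operatorname{div}v=0$$
on the graph; compare [CDEG]. Consequently,
$$e_3\cdot(\sigma_f\circ\Phi_\eta)N=K_{33}-c(t)\quad\text{on }\Gamma,\tag{6}$$
where $c(t)$ is the mean of $\mathsf p\circ\Phi_\eta$. It suffices to solve the plate equation after applying $P$, since its mean then determines $c(t)$.

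## 3. Eliminating the solid

**Lemma 4.** $\dim_H\mathcal Z\le4/5$.

*Proof.* On $H^1_0$, the form of $-L$ dominates $\mu\|\nabla d\|^2$. Min–max comparison with the Laplacian on a cube gives $\#\{j:\alpha_j\le R^2\}\lesssim(1+R)^3$.

Restrict $\nu=2\pi/T$ to a compact interval $I\subset(0,\infty)$. The set
$$I_k=\{\nu\in I:\ |\alpha_j-\nu^2k^2|<k^{-3}\text{ for some }j\}$$
is covered by $O(k^3)$ intervals of length $O(k^{-5})$. If $T\in\mathcal Z$, then either $\nu$ is one of the countably many numbers $\sqrt{\alpha_j}/k$, or $\nu\in I_k$ for infinitely many $k$. For $s>4/5$ we have $\sum_kk^{3-5s}<\infty$, so $\limsup I_k$ has zero $s$-dimensional Hausdorff measure. ∎

Put $z_k=1+i\delta\tau_k$. Through Section 7 we assume
$$|z_k\alpha_j-\tau_k^2|\ge\kappa|k|^{-3}\qquad(j\ge1,\ k\ne0).\tag{7}$$
If $T\notin\mathcal Z$, taking real parts gives (7) with $\kappa>0$ independent of $\delta$. If $\delta>0$, taking imaginary parts gives (7) for every $T$, with $\kappa=\delta\tau_1\alpha_1$.

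Let $\mathcal R_k$ be the inverse of $-z_kL-\tau_k^2$ with zero Dirichlet data. Let $D\xi$ solve $LD\xi=0$ with boundary value $\xi e_3$, and put
$$\mathcal D_k\xi=D\xi+\tau_k^2\mathcal R_kD\xi.$$
The solid equation and its boundary condition are equivalent to
$$d_k=\mathcal D_k\eta_k+\mathcal R_kh_k.\tag{8}$$
By (6), the projected plate equation becomes $P(\mathcal S\eta+K_{33})=Pg^*$, where $\mathcal S$ is the Fourier multiplier with symbol $\mathcal S_k$ and
$$\mathcal S_k\xi=-\tau_k^2\xi+\Delta^2\xi-i\gamma\tau_k\Delta\xi-z_k\mathcal N\mathcal D_k\xi,\qquad g_k^*=g_k+z_k\mathcal N\mathcal R_kh_k.$$
All these multipliers preserve real-valued functions.

**Lemma 5.** For $k\in\mathbb Z$ and complex-valued $\xi\in W$, $\phi\in L^2(\Omega_s)^3$:

* **(a)** $|z_k|\|\mathcal R_k\phi\|_{H^2}\lesssim\langle k\rangle^5\|\phi\|$ and $|z_k|\|\mathcal D_k\xi\|_{H^2}\lesssim\langle k\rangle\|\xi\|_{H^2}+\langle k\rangle^7\|\xi\|$.
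* **(b)** $\operatorname{Re}(\mathcal S_k\xi,i\tau_k\xi)\ge0$.
* **(c)** $\|\xi\|_{H^4}\lesssim\|P\mathcal S_k\xi\|+|k|^7\|\xi\|$.

*Proof.* (a) The spectral theorem and (7) give $\|\mathcal R_k\phi\|\lesssim\langle k\rangle^3\|\phi\|$. The first bound follows from $-z_kL\mathcal R_k\phi=\phi+\tau_k^2\mathcal R_k\phi$ and elliptic regularity.

If $d\in H^2$ has boundary value $\xi e_3$ and $\psi\in H^2\cap H_0^1$, Green's formula reads
$$(Ld,\psi)=(d,L\psi)+(\xi,\mathcal N\psi).\tag{9}$$
Take $d=D\xi$ and $-L\psi=D\xi$. Then $\|D\xi\|^2=(\xi,\mathcal N\psi)\lesssim\|\xi\|\|D\xi\|$, so $\|D\xi\|\lesssim\|\xi\|$. Together with $\|D\xi\|_{H^2}\lesssim\|\xi\|_{H^2}$, this proves the second bound.

(b) Let $d=\mathcal D_k\xi$. Its first two components lie in $H_0^1$, so integration by parts gives $\int\nabla d^\top:\nabla\bar d=\|\operatorname{div}d\|^2$. Thus
$$\mathsf e(d):=\int\Sigma(d):\nabla\bar d=\mu\|\nabla d\|^2+(\mu+\lambda)\|\operatorname{div}d\|^2\ge0.$$
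Test $-z_kLd-\tau_k^2d=0$ with $d$. Since the outer normal on $\Gamma$ is $-e_3$,
$$-z_k(\mathcal Nd,\xi)=z_k\mathsf e(d)-\tau_k^2\|d\|^2.$$
It follows that
$$\operatorname{Re}(\mathcal S_k\xi,i\tau_k\xi)=\tau_k^2\big(\gamma\|\nabla\xi\|^2+\delta\,\mathsf e(d)\big)\ge0.$$
The same identity gives $(\mathcal S_0\xi,\xi)\ge\|\Delta\xi\|^2$.

(c) By (a) and the trace theorem,
$$\|\xi\|_{H^4}\lesssim\|P\Delta^2\xi\|\lesssim\|P\mathcal S_k\xi\|+\langle k\rangle\|\xi\|_{H^2}+\langle k\rangle^7\|\xi\|.$$
For $k\ne0$, apply (4). For $k=0$, use $\|\xi\|_{H^2}\lesssim\|P\mathcal S_0\xi\|$, which follows from the last line of the proof of (b). ∎

If the thick layer is omitted, (b) and (c) hold for every $T$ by the same proof. The arguments below then apply with $d$ and $h$ deleted.

For $W$-valued $\zeta$, define
$$\|\zeta\|_{\mathcal G^m}=\|\zeta\|_{m+1,H^{1/2}(\partial\Omega)}+\|\zeta\|_{m-6,H^4(\omega)}.$$
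For $U\in X^m$, the boundary condition $u=\partial_t\eta\,e_3$ gives
$$|k|\|\eta_k\|_{H^{1/2}(\partial\Omega)}\lesssim\|u_k\|_{H^1},\qquad\text{so}\qquad \|\eta\|_{\mathcal G^m}\lesssim\|u\|_{m,H^1}+\|\eta\|_{m-6,H^4}.\tag{10}$$
Lemma 5(a) and (4) now yield
$$
\begin{gathered}
\|\mathcal S\eta\|_{m-6,L^2}\lesssim\|U\|_{X^m},\qquad \|g^*\|_{m,L^2}\lesssim|\mathbf f|_m,\\
\|d\|_{m-6,H^2}+\|d+\delta\partial_td\|_{m-6,H^2}\lesssim\|U\|_{X^m}+\|h\|_{m-1,L^2}.
\end{gathered}\tag{11}
$$

## 4. Products and commutators

Let $\Lambda$ be the time Fourier multiplier with symbol $\langle k\rangle$.

**Lemma 6.** Suppose multiplication is bounded from $Z_1\times Z_2$ to $Z$ and from $Z_3\times Z_4$ to $Z$. For $s\ge0$, $m\geq1$ and $i\in\{0,1\}$,
$$\|cw\|_{s,Z}\lesssim\|c\|_{1,Z_1}\|w\|_{s,Z_2}+\|c\|_{s,Z_3}\|w\|_{1,Z_4},$$
$$\|[\Lambda^m,c]w\|_{i,Z}\lesssim\|c\|_{2,Z_1}\|w\|_{m-1+i,Z_2}+\|c\|_{m+i,Z_3}\|w\|_{1,Z_4}.$$

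*Proof.* The $k$th Fourier coefficients of the two expressions are
$$\sum_{j+l=k}c_jw_l\qquad\text{and}\qquad\sum_{j+l=k}(\langle k\rangle^m-\langle l\rangle^m)c_jw_l.$$
If $|j|\le|l|$, then $\langle k\rangle\le2\langle l\rangle$ and $|\langle k\rangle^m-\langle l\rangle^m|\lesssim\langle j\rangle\langle l\rangle^{m-1}$. Use $Z_1\times Z_2$ for these terms.

If $|j|>|l|$, then $\langle k\rangle\le2\langle j\rangle$ and $|\langle k\rangle^m-\langle l\rangle^m|\lesssim\langle j\rangle^m$. Use $Z_3\times Z_4$ for these terms.

Conclude with Young's inequality $\ell^1*\ell^2\subset\ell^2$ and the bound $\sum_k\|w_k\|_Z\lesssim\|w\|_{1,Z}$. ∎

For $m\ge7$, put $\bar m=\max(m,8)$ and define the following norms on $\mathbb T\times\Omega$:
$$
\begin{aligned}
\|c\|_{\mathcal A^m}&=\|c\|_{m,L^3}+\|c\|_{m-1,L^6}+\|c\|_{m-6,W^{1,6}},\\
\|c\|_{\mathcal C^m}&=\|c\|_{\mathcal A^m}+\|c\|_{m+1,L^2},\\
\|w\|_{\mathcal E^m}&=\|w\|_{m-1,L^3}+\|w\|_{m-6,H^1},\\
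\|F\|_{\mathcal F^m}&=\|F\|_{m,L^{6/5}}+\|F\|_{m-1,L^{3/2}}+\|F\|_{m-6,L^2}.
\end{aligned}
$$
Sobolev embedding gives
$$\|c\|_{1,L^\infty}\lesssim\|c\|_{\mathcal A^m},\qquad \|c\|_{2,L^\infty}\lesssim\|c\|_{\mathcal A^{\bar m}},\qquad \|w\|_{1,L^6}\lesssim\|w\|_{\mathcal E^m}.$$
By Lemma 6, $\mathcal A^m$ and $\mathcal C^m$ are Banach algebras, up to equivalent norms. The same lemma gives
$$\|cw\|_{\mathcal E^m}\lesssim\|c\|_{\mathcal A^m}\|w\|_{\mathcal E^m},\qquad \|cw\|_{\mathcal F^m}\lesssim\|c\|_{\mathcal A^m}\|w\|_{m,L^2},\tag{12}$$
$$
\begin{aligned}
\|cw\|_{m,L^2}&\lesssim\|c\|_{\mathcal C^m}\big(\|w\|_{m,L^2}+\|w\|_{1,L^6}\big),\\
\|cw\|_{m+1,L^{3/2}}&\lesssim\|c\|_{\mathcal C^m}\big(\|w\|_{m+1,L^2}+\|w\|_{1,L^6}\big),
\end{aligned}\tag{13}
$$
$$
\begin{aligned}
\|[\Lambda^m,c]w\|_{0,L^2}&\lesssim\|c\|_{\mathcal C^{\bar m}}\big(\|w\|_{m-1,L^2}+\|w\|_{1,L^6}\big),\\
\|[\Lambda^m,c]w\|_{1,L^{3/2}}&\lesssim\|c\|_{\mathcal C^{\bar m}}\big(\|w\|_{m,L^2}+\|w\|_{1,L^6}\big).
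\end{aligned}\tag{14}
$$
For the $H^1$ norm in (12), use $W^{1,6}\cdot H^1\subset H^1$. For all Lebesgue norms, take $Z_1=L^\infty$ and choose $(Z_3,Z_4)$ from
$$L^6\cdot L^6\subset L^3,\quad L^3\cdot L^2\subset L^{6/5},\quad L^6\cdot L^2\subset L^{3/2},\quad L^3\cdot L^6\subset L^2,\quad L^\infty\cdot L^2\subset L^2,$$
with the factors in either order.

**Lemma 7.** Let $m\ge7$. Then $\|\zeta\|_{m,H^1}+\|\nabla E\zeta\|_{\mathcal C^m}\lesssim\|\zeta\|_{\mathcal G^m}$. On a small ball of $\mathcal G^m$, the map $\zeta\mapsto(J-1,A-I,B-I)$ is Lipschitz into $\mathcal C^m$ and vanishes at $0$.

*Proof.* Interpolate between $H^{1/2}(\omega)$ and $H^4(\omega)$ with parameters $1/7$ and $2/7$. Hölder's inequality in $k$ gives
$$\|\zeta\|_{m,H^1}+\|\zeta\|_{m-1,H^{3/2}}\lesssim\|\zeta\|_{\mathcal G^m}.$$
By (3) and the bounds for $E$, these two terms control $\|\nabla E\zeta\|_{m,L^3}$ and $\|\nabla E\zeta\|_{m-1,L^6}$. The two terms of the $\mathcal G^m$ norm control $\|\nabla E\zeta\|_{m+1,L^2}$ and $\|\nabla E\zeta\|_{m-6,W^{1,6}}$.

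Finally, $J$ and $B$ are affine in $\nabla E\zeta$, and $J^{-1}$ is given by a Neumann series in the algebra $\mathcal C^m$. ∎

## 5. The linear problem in a prescribed moving domain

Form $J,A,B$ from a given displacement $\zeta$, and let $K=\nabla u\,A-\pi B^\top$. Define
$$\mathcal L_\zeta U=\big(J\partial_tu-\operatorname{div}K,\ \ B^\top:\nabla u,\ \ P(\mathcal S\eta+K_{33})\big).$$
The second component has zero mean, because $Be_3=e_3$ gives $\int_\Omega\operatorname{div}(Bu)=\int_\omega\partial_t\eta=0$.

Let $Y_0$ be the subspace of $L^2(\mathbb T;L^2(\Omega)^3\times H^1(\Omega)\times L^2(\omega))$ whose last two components have zero spatial mean. Let $Y^m\subset Y_0$ consist of the triples
$$(F+\operatorname{div}M,\ \theta,\ G-PM_{33})\tag{15}$$
for which
$$\|F\|_{\mathcal F^m}+\|M\|_{m,L^2}+\|M\|_{\mathcal E^m}+\|\theta\|_{m+1,L^{3/2}}+\|\theta\|_{\mathcal E^m}+\|G\|_{m,L^2}\tag{16}$$
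is finite. The norm of $Y^m$ is the infimum of (16) over all representations (15). The embedding $Y^m\subset Y_0$ is continuous.

For $\zeta,\zeta'$ small in $\mathcal G^7$, we have
$$\|(\mathcal L_\zeta-\mathcal L_{\zeta'})U\|_{Y^7}\lesssim\|\zeta-\zeta'\|_{\mathcal G^7}\|U\|_{X^8}.\tag{17}$$
To see this, use the representation
$$F=(J-J')\partial_tu,\quad M=-\nabla u(A-A')+\pi(B-B')^\top,\quad \theta=(B-B')^\top:\nabla u,\quad G=0.$$
Then apply Lemma 7, (12) and (13) with $m=7$. The norms $\|\partial_tu\|_{7,L^2}$, $\|\pi\|_{7,L^2}$ and $\|\nabla u\|_{8,L^2}$ that arise are all controlled by $\|U\|_{X^8}$.

By (11) and (17), $\mathcal L_\zeta:X^8\to Y_0$ is bounded.

Let $\Pi_n$ be the projection onto the modes $|k|\le n$. It commutes with $\mathcal L_0$. On $X^m$ and $Y^m$ it has norm at most one and converges strongly to the identity.

The next estimate is the main step.

**Proposition 8.** Let $m\ge7$, and let $\rho=\|\zeta\|_{\mathcal G^{\bar m}}$ be sufficiently small. Then, uniformly in $n$,
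$$\|U\|_{X^m}\lesssim\|\Pi_n\mathcal L_\zeta U\|_{Y^m}\qquad\text{for all }U\in\Pi_nX^m.$$

*Proof.* Choose a representation (15) of $\Pi_n\mathcal L_\zeta U$, and let $\mathsf y$ be the quantity (16). Put
$$\mathsf x=\|U\|_{X^m},\qquad \mathsf v=\|u\|_{m,H^1},\qquad a=A-I,\qquad b=B^\top-I.$$
By Lemma 7, $J-1$, $a$ and $b$ are $O(\rho)$ in $\mathcal C^{\bar m}$. Also, $\|(\partial_tu,\nabla u,\pi)\|_{1,L^6}\lesssim\mathsf x$.

*Step 1: the energy estimate.* Let $\langle\cdot,\cdot\rangle$ denote the spatial inner product averaged over a period. Test the first equation with $\varphi=\Lambda^{2m}u$ and the third with $\xi=\Lambda^{2m}\partial_t\eta$.

Both test functions are fixed by $\Pi_n$. Moreover, $P\xi=\xi$ and $\varphi|_{\partial\Omega}=\xi e_3$. The boundary terms therefore cancel, leaving
$$\langle J\partial_tu,\varphi\rangle+\langle\nabla u\,A,\nabla\varphi\rangle-\langle\pi B^\top,\nabla\varphi\rangle+\langle\mathcal S\eta,\xi\rangle=\langle F,\varphi\rangle-\langle M,\nabla\varphi\rangle+\langle G,\xi\rangle .$$
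The right side is $O(\mathsf x\mathsf y)$, by $H^1\subset L^6$ and (10). We treat the four terms on the left separately.

The structural term is nonnegative by Lemma 5(b):
$$\langle\mathcal S\eta,\xi\rangle=\sum_k\langle k\rangle^{2m}\operatorname{Re}(\mathcal S_k\eta_k,i\tau_k\eta_k)\ge0.$$

For the inertial term, periodicity gives
$$\langle J\partial_tu,\varphi\rangle=-\tfrac12\langle(\partial_tJ)\Lambda^mu,\Lambda^mu\rangle+\langle[\Lambda^m,J-1]\partial_tu,\Lambda^mu\rangle.$$
This is $O(\rho\mathsf x^2)$, by (14) and $\|\partial_tJ\|_{L^\infty}\lesssim\|J-1\|_{2,L^\infty}\lesssim\rho$.

For the viscous term, (13) gives
$$\langle\nabla u\,A,\nabla\varphi\rangle=\|\nabla u\|_{m,L^2}^2+O(\rho\mathsf x^2).$$

For the pressure term, use $\pi=\Pi_n\pi$ and $\Pi_n(B^\top:\nabla u)=\theta$ to write
$$\langle\pi B^\top,\nabla\varphi\rangle=\langle[\Lambda^m,b]\pi,\Lambda^m\nabla u\rangle+\big\langle\Lambda^{m-1}\pi,\ \Lambda^{m+1}\theta-\Lambda([\Lambda^m,b]:\nabla u)\big\rangle .$$
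The first pairing is $O(\rho\mathsf x^2)$ by the first line of (14). By the second line of (14), the other pairing is bounded by
$$\|\pi\|_{m-1,L^3}\Big(\|\theta\|_{m+1,L^{3/2}}+\|[\Lambda^m,b]:\nabla u\|_{1,L^{3/2}}\Big)\lesssim\mathsf x(\mathsf y+\rho\mathsf x).$$

Since $u=0$ on $\partial\Omega\setminus\Gamma$, Poincaré's inequality now yields
$$\mathsf v^2\lesssim\rho\mathsf x^2+\mathsf x\mathsf y.\tag{18}$$

*Step 2: spatial regularity.* Put
$$F'=F-J\partial_tu,\qquad R=M+\nabla u\,a-\pi b,\qquad \theta'=\theta-b:\nabla u,\qquad \mathsf z=\mathsf v+\mathsf y+\rho\mathsf x.$$
Lemma 6 with $(Z_3,Z_4)=(L^3,L^6)$ gives $\|J\partial_tu\|_{m-1,L^2}\lesssim\mathsf v$. Together with (12), this shows
$$\|F'\|_{m-1,L^{3/2}}+\|F'\|_{m-6,L^2}+\|R\|_{\mathcal E^m}+\|\theta'\|_{\mathcal E^m}\lesssim\mathsf z.\tag{19}$$
For $|k|\le n$, the equations read
$$-\Delta u_k+\nabla\pi_k=F_k'+\operatorname{div}R_k,\qquad \operatorname{div}u_k=\theta_k',\qquad u_k|_{\partial\Omega}=i\tau_k\eta_ke_3,$$
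$$P\mathcal S_k\eta_k=G_k-P(\nabla u_k-\pi_kI+R_k)_{33}.$$
Let $q_k=\|F_k'\|+\|R_k\|_{H^1}+\|\theta_k'\|_{H^1}+\|G_k\|$. By (2), (3) and the trace theorem,
$$\|u_k\|_{H^2}+\|\pi_k\|_{H^1}+\|P\mathcal S_k\eta_k\|\lesssim q_k+|k|\|\eta_k\|_{H^2}.$$
Apply Lemma 5(c), absorb the last term using (4), and then use (10):
$$\|u_k\|_{H^2}+\|\pi_k\|_{H^1}+\|\eta_k\|_{H^4}\lesssim q_k+|k|^7\|\eta_k\|\lesssim q_k+|k|^6\|u_k\|_{H^1}.$$
This includes $k=0$. Multiply by $\langle k\rangle^{m-6}$ and take the $\ell^2$ norm to obtain
$$\|u\|_{m-6,H^2}+\|\pi\|_{m-6,H^1}+\|\eta\|_{m-6,H^4}\lesssim\mathsf z.\tag{20}$$

*Step 3: the $L^3$ norms.* By (10), (20) and Lemma 7, we have $\|\eta\|_{m,H^1}\lesssim\mathsf z$. Apply (2) with $i=1$ and $r=3$. Using (3) and $L^{3/2}\subset W^{-1,3}$, we get
$$\|(\nabla u_k,\pi_k)\|_{L^3}\lesssim\|F_k'\|_{L^{3/2}}+\|R_k\|_{L^3}+\|\theta_k'\|_{L^3}+|k|\|\eta_k\|_{H^1}.$$
Hence $\|(\nabla u,\pi)\|_{m-1,L^3}\lesssim\mathsf z$, by (19).

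Together with (20), this proves $\mathsf x\lesssim\mathsf v+\mathsf y+\rho\mathsf x$. By (18),
$$\mathsf x^2\lesssim\rho\mathsf x^2+\mathsf x\mathsf y+\mathsf y^2.$$
For small $\rho$ we conclude that $\mathsf x\lesssim\mathsf y$. Now take the infimum over representations. ∎

**Proposition 9.**

* **(a)** If $\zeta$ is small in $\mathcal G^8$, $U\in X^8$ and $\mathcal L_\zeta U\in Y^7$, then $\|U\|_{X^7}\lesssim\|\mathcal L_\zeta U\|_{Y^7}$.
* **(b)** Let $m\ge8$, and let $\zeta$ be small in $\mathcal G^m$. For every $\mathbf y\in Y^m$ there is a unique $U\in X^m$ with $\mathcal L_\zeta U=\mathbf y$. It satisfies $\|U\|_{X^m}\lesssim\|\mathbf y\|_{Y^m}$.

*Proof.* (a) Since $\mathcal L_0$ commutes with $\Pi_n$,
$$\Pi_n\mathcal L_\zeta\Pi_nU=\Pi_n\mathcal L_\zeta U-\Pi_n(\mathcal L_\zeta-\mathcal L_0)(U-\Pi_nU).$$
The last term tends to zero in $Y^7$ by (17). Apply Proposition 8 to $\Pi_nU$ and let $n\to\infty$.

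(b) Fix $n$. On $\Pi_nX^m$, the norm is equivalent to that of $L^2_t(H^2\times H^1\times H^4)$. Also, $\Pi_nY^m=\Pi_nY_0$ with equivalent norms. The map
$$U\mapsto(-\Delta u+\nabla\pi,\ \operatorname{div}u,\ P\Delta^2\eta)$$
is an isomorphism between these spaces: first solve for $\eta$, then use (2).

The operator $\mathcal L_0$ differs from this map by a compact operator. This follows from Rellich's theorem, Lemma 5(a), and compactness of the trace $H^1(\Omega)\to L^2(\Gamma)$. By Proposition 8, $\mathcal L_0$ is injective on $\Pi_nX^m$. It is therefore an isomorphism onto $\Pi_nY^m$.

The family $\Pi_n\mathcal L_{s\zeta}$, $0\le s\le1$, is norm continuous by (17) and uniformly bounded below by Proposition 8. The method of continuity gives $U^n\in\Pi_nX^m$ with
$$\Pi_n\mathcal L_\zeta U^n=\Pi_n\mathbf y,\qquad \|U^n\|_{X^m}\lesssim\|\mathbf y\|_{Y^m}.$$

The space $X^m$ is reflexive, being a closed subspace of a finite product of weighted $\ell^2$ sums of reflexive spaces. A subsequence of $U^n$ thus converges weakly to some $U$ obeying the same bound. Since $\mathcal L_\zeta:X^m\to Y_0$ is bounded, $\mathcal L_\zeta U=\mathbf y$. Uniqueness follows from (a). ∎

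## 6. The nonlinear problem

### Proof of Theorem 1

Lemma 4 gives the assertion about $\mathcal Z$. By (5), (6), (8) and (11), a small $U\in X^8$ corresponds to a strong solution exactly when
$$\mathcal L_\eta U=\mathcal Q(U):=(Jf-\nabla u\,\mathbf w,\ 0,\ Pg^*).\tag{21}$$
The coefficients are now formed from $\eta$ itself. The displacement $d$ and the pressure mean $c(t)$ are uniquely determined by $U$ and the forces.

*Estimates for $\mathcal Q$.* The function $\partial_tE\eta$ is the harmonic extension of $u_3|_{\partial\Omega}$. Hence
$$\|u\|_{\mathcal A^m}+\|\partial_tE\eta\|_{\mathcal A^m}\lesssim\|u\|_{m,H^1}+\|u\|_{m-6,H^2}.$$
By Lemma 7 and the algebra property, $U\mapsto\mathbf w$ is Lipschitz from a small ball of $X^m$ into $\mathcal A^m$, for each $m\ge7$. It vanishes at $0$. The second inequality in (12), together with (11), gives on such balls
$$
\begin{aligned}
\|\mathcal Q(U)\|_{Y^m}&\lesssim|\mathbf f|_m+\|U\|_{X^m}^2,\\
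\|\mathcal Q(U)-\mathcal Q(U')\|_{Y^7}&\lesssim\big(|\mathbf f|_7+\|U\|_{X^7}+\|U'\|_{X^7}\big)\|U-U'\|_{X^7}.
\end{aligned}\tag{22}
$$

*Existence.* For small $U\in X^m$, define $\Psi(U)=\mathcal L_\eta^{-1}\mathcal Q(U)$ by Proposition 9(b). Then
$$\|\Psi(U)\|_{X^m}\le C_0\big(|\mathbf f|_m+\|U\|_{X^m}^2\big).$$
For small $\varepsilon$, the map $\Psi$ therefore preserves the ball
$$\mathcal B=\{U:\|U\|_{X^m}\le2C_0|\mathbf f|_m\}.$$
This ball is complete in the metric of $X^7$, by Fatou's lemma applied to the Fourier coefficients. For $U,U'\in\mathcal B$,
$$\mathcal L_\eta(\Psi(U)-\Psi(U'))=\mathcal Q(U)-\mathcal Q(U')-(\mathcal L_\eta-\mathcal L_{\eta'})\Psi(U').$$
Proposition 9(a), (17) and (22) give
$$\|\Psi(U)-\Psi(U')\|_{X^7}\lesssim\varepsilon\|U-U'\|_{X^7}.$$
So $\Psi$ is a contraction for small $\varepsilon$, and its fixed point solves (21). The bound for $d$ follows from (11).

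*Uniqueness and dependence on the forces.* Put $\operatorname{Res}(U)=\mathcal L_\eta U-\mathcal Q(U)$. For any small $U,U'\in X^8$,
$$\mathcal L_\eta(U-U')=\operatorname{Res}(U)-\operatorname{Res}(U')+\mathcal Q(U)-\mathcal Q(U')-(\mathcal L_\eta-\mathcal L_{\eta'})U'.$$
Choose $\rho_*$ and $\varepsilon$ small. The same three estimates and absorption show that
$$\|U-U'\|_{X^7}\lesssim\|\operatorname{Res}(U)-\operatorname{Res}(U')\|_{Y^7}\qquad\text{if }\|U\|_{X^8},\|U'\|_{X^8}\le\rho_*.\tag{23}$$
Decrease $\varepsilon$ so that $2C_0\varepsilon\le\rho_*$. Then (23) gives uniqueness.

If $U'$ solves the problem with force $\mathbf f'$, its residual for the force $\mathbf f$ has $Y^7$ norm $O(|\mathbf f-\mathbf f'|_7)$. Thus (23) and (11) give the Lipschitz estimate.

All constants depend on the damping only through $\bar\delta$ and $\kappa$. The remarks after (7) and after Lemma 5 therefore cover every case of the theorem. ∎

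### Proof of Theorem 2

Write $U^0=U^{0,0}$ and $d^0=d^{0,0}$. We have
$$\operatorname{Res}^{\gamma,\delta}(U)=\mathcal L_0^{\gamma,\delta}U+\mathcal P(U)-(0,0,Pg^{*,\delta}),$$
where
$$\mathcal P(U)=(\mathcal L_\eta-\mathcal L_0)U-(Jf-\nabla u\,\mathbf w,0,0).$$
The map $\mathcal P$ does not depend on $\gamma$ or $\delta$. By (17) and (22), it is continuous from the small ball of $X^8$ into $Y^7$.

Since $\Pi_n\operatorname{Res}^{0,0}(U^0)=0$, we obtain
$$\operatorname{Res}^{0,0}(\Pi_nU^0)=\mathcal P(\Pi_nU^0)-\Pi_n\mathcal P(U^0)-(0,0,(I-\Pi_n)Pg^{*,0})\longrightarrow0$$
in $Y^7$ as $n\to\infty$.

Each $\mathcal R_k:L^2\to H^2$ depends continuously on $\delta$. Lemma 5(a) and dominated convergence give $\|g^{*,\delta}-g^{*,0}\|_{7,L^2}\to0$. Hence, for fixed $n$,
$$\operatorname{Res}^{\gamma,\delta}(\Pi_nU^0)\to\operatorname{Res}^{0,0}(\Pi_nU^0)\quad\text{in }Y^7\text{ as }(\gamma,\delta)\to0.$$
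Apply (23) to $U^{\gamma,\delta}$ and $\Pi_nU^0$. Letting first $(\gamma,\delta)\to0$ and then $n\to\infty$ proves that $U^{\gamma,\delta}\to U^0$ in $X^7$.

For the solid, put $\tilde d_k=\mathcal D_k^\delta\eta_k^0+\mathcal R_k^\delta h_k$. By (11),
$$\|d^{\gamma,\delta}-\tilde d\|_{1,H^2}\lesssim\|U^{\gamma,\delta}-U^0\|_{X^7}.$$
Subtracting the equations for $\tilde d$ and $d^0$ gives $\tilde d_k-d_k^0=i\delta\tau_k\mathcal R_k^\delta Ld_k^0$. Therefore
$$\|\tilde d_k-d_k^0\|_{H^2}+\|z_k\tilde d_k-d_k^0\|_{H^2}\lesssim\delta\langle k\rangle^6\|d_k^0\|_{H^2}.\tag{24}$$
Since $\|\tilde d\|_{2,H^2}$ is uniformly bounded, it follows that $\|\tilde d-d^0\|_{1,H^2}\to0$.

Finally, let $m\ge19$. The only nonzero component of $\operatorname{Res}^{\gamma,\delta}(U^0)$ is the third. Its Fourier coefficients are
$$-P\big(i\gamma\tau_k\Delta\eta_k^0+\mathcal N(z_k\tilde d_k-d_k^0)\big).$$
By (24),
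$$\|\operatorname{Res}^{\gamma,\delta}(U^0)\|_{Y^7}\lesssim\gamma\|\eta^0\|_{8,H^2}+\delta\|d^0\|_{13,H^2}\lesssim\gamma+\delta.$$
Now (23) and (24) give the rate. ∎

## 7. Two complements

### Other conventions for the body force

Existence, local uniqueness and Theorem 2 also hold if the fluid force in (1) is replaced by either of the following:

* an Eulerian force $f^e(t,x)$;
* the force $f^e\circ X_\eta^{-1}$, where $X_\eta(y)=y+\psi(y_3)\eta(y_1,y_2)e_3$ is the cut-off map of [BMR].

Here we assume that $\varepsilon'=\|f^e\|_{C_b^m(\mathbb T\times\mathbb R^3)}$ is small.

*Proof.* In both cases the force pulled back by $\Phi_\eta$ has the form
$$f[\eta](t,y)=\mathfrak f(t,y,\mathbf a(t,y)),\qquad \mathbf a=(\eta(t,y_1,y_2),E\eta(t,y)).$$
For small $|\mathbf a|$, the derivatives of $\mathfrak f$ in $(t,\mathbf a)$ up to order $m$ are $O(\varepsilon')$. For fixed $y$, the Moser composition and product inequalities on $\mathbb T$ give
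$$\|f[\eta]\|_{H^m_t}\lesssim\varepsilon'(1+\|\mathbf a\|_{H^m_t}),$$
$$\|f[\eta]-f[\eta']\|_{H^7_t}\lesssim\varepsilon'\|\mathbf a-\mathbf a'\|_{H^7_t}+\varepsilon'\|\mathbf a-\mathbf a'\|_{L^\infty_t}\big(1+\|\mathbf a\|_{H^7_t}+\|\mathbf a'\|_{H^7_t}\big).$$
Take $L^2$ norms in $y$, and use $\|\mathbf a\|_{j,L^2}+\|\mathbf a\|_{L^\infty}\lesssim\|U\|_{X^j}$ for $j\ge7$. This gives
$$\|f[\eta]\|_{m,L^2}\lesssim\varepsilon',\qquad \|f[\eta]-f[\eta']\|_{7,L^2}\lesssim\varepsilon'\|U-U'\|_{X^7}.$$
Thus (22) holds with $\varepsilon'$ in place of the norms of $f$, and Section 6 applies. ∎

### $L^p$–$L^q$ regularity

Let $m\ge9$ and $1<p,q<\infty$. Suppose that the forces in Theorem 1 also belong to $L^p_tL^q$, and allow $\varepsilon$ to depend on $q$. Then
$$\partial_tu,\ \nabla^2u,\ \nabla\pi,\ \partial_t^2\eta,\ \nabla^2\partial_t\eta,\ \nabla^4\eta,\ \partial_t^2d,\ \nabla^2(d+\delta\partial_td)\ \in L^p_tL^q .$$

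*Proof.* We have $(u,\pi,\eta,d)\in C^2(\mathbb T;H^2\times H^1\times H^4\times H^2)$. This settles the case $q\le2$. It also shows that $\partial_tu$, $\partial_t^2\eta$, $\nabla^2\partial_t\eta$ and $\partial_t^2d$ are bounded.

Let $q>2$. By (3), $E\eta$ is $O(\varepsilon)$ in $C^1_tW^{2,\max(q,6)}$. Also, $\mathbf w$ is $O(\varepsilon)$ in $C_tL^\infty$. At each time, consider the operator
$$(u',\pi')\mapsto\big(-\operatorname{div}(\nabla u'A-\pi'B^\top)+\nabla u'\,\mathbf w,\ \operatorname{div}(Bu')\big)$$
with zero boundary values. It is a small perturbation of the Stokes isomorphism (2) with $i=2$, for both $r=2$ and $r=q$. The Neumann series gives consistent inverses that are continuous in time.

The image of $(u-\partial_tE\eta\,e_3,\pi)$ lies in $L^p_t(L^q\times W^{1,q})$, by (5). Hence $(u,\pi)\in L^p_t(W^{2,q}\times W^{1,q})$. Lamé regularity applied to $L(d+\delta\partial_td)=\partial_t^2d-h$ gives $d+\delta\partial_td\in L^p_tW^{2,q}$. The plate equation then gives $\Delta^2\eta\in L^p_tL^q$, and so $\eta\in L^p_tW^{4,q}$. ∎

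## 8. Proof of Theorem 3

For $\delta=0$, every strong solution with solid force $sh$ satisfies
$$-(L+\tau_k^2)d_k=sh_k,\qquad d_k|_{\partial\Omega_s}=\eta_ke_3,\qquad \sum_kk^4\|d_k\|^2<\infty.\tag{25}$$

**(a)** Let $O$ range over the orthogonal maps that fix $e_3$. They preserve $\Omega_s$, and the unitary maps
$$d\mapsto(\det O)\,O\,d(O^{-1}\cdot)$$
commute with the Dirichlet Lamé operator. Their common fixed space consists of the torsional fields $a(r,x_3)e_\vartheta$, in cylindrical coordinates. This space is infinite-dimensional and reduces the operator. It therefore contains real orthonormal eigenfunctions $\psi_j$ with $-L\psi_j=\beta_j\psi_j$ and $\beta_j\to\infty$.

The third component of $\psi_j$ vanishes identically, and the tangential derivatives of $\psi_j$ vanish on $\Gamma$. Hence $\mathcal N\psi_j=0$. By (9) and (25),
$$(\beta_j-\tau_k^2)(d_k,\psi_j)=s(h_k,\psi_j).\tag{26}$$

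For each $n$, the set
$$\mathcal O_n=\{T>0:\ |\beta_j-\tau_k^2|<e^{-k}\text{ for some }j\text{ and some }k\ge n\}$$
is open. It contains all points $2\pi k/\sqrt{\beta_j}$ with $k\ge n$, and these are dense because $\beta_j\to\infty$. By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set.

For $T$ in this set, there are an infinite set $I\subset\mathbb N$ and indices $j(k)$ such that $|\beta_{j(k)}-\tau_k^2|<e^{-k}$ for $k\in I$. Put
$$h=\sum_{k\in I}e^{-k}\cos(\tau_kt)\,\psi_{j(k)}\in C^\infty(\mathbb T;L^2).$$
Equation (26) forces $\|d_k\|\ge|s|/2$ for every $k\in I$. This contradicts (25).

**(b)** Fix $0\ne\chi\in C_c^\infty(\Omega_s)$. For $k\ge1$, put
$$\ell_k=\tau_k/\sqrt\mu,\qquad \phi_k=\ell_k^{-1}\operatorname{curl}\big(\chi e^{i\ell_kx_1}e_2\big).$$
These fields are compactly supported, divergence free and uniformly bounded, and $\|\phi_k\|\to\|\chi\|$. Moreover,
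$$(L+\tau_k^2)\phi_k=\mu\ell_k^{-1}\operatorname{curl}\big((\Delta\chi+2i\ell_k\partial_1\chi)e^{i\ell_kx_1}e_2\big)$$
has $L^2$ norm $O(k)$. The force
$$h=2\operatorname{Re}\sum_{k\ge1}k^{-3/2}e^{i\tau_kt}\phi_k$$
is continuous on $\mathbb T\times\overline{\Omega_s}$. Testing (25) with $\phi_k$ gives
$$|s|\,k^{-3/2}\|\phi_k\|^2\lesssim k\|d_k\|.$$
Thus $k^4\|d_k\|^2\gtrsim s^2/k$ for large $k$, which again contradicts (25). ∎
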